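# Exact Concentration Bounds for Empirical First-Passage Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic rates are often inferred from a handful of first-passage events, and the error must be controlled without knowing the dynamics. For reversible Markov processes, Bebon and Godec bounded the probability of a given error by the Cramér–Chernoff method. Here we determine the worst case exactly, for every sample size $n$. In units of the slowest time-scale, the sample mean overshoots the true mean by a given amount no more often than for a two-state process, whose tail is an Erlang tail. The same holds for undershoots of size at least $1/n$, and we also identify the worst case below this threshold. If the mean is at most a given fraction of the slowest time-scale, the exact bound for errors of at least $1/n$ is a binomial mixture of Erlang tails. The results hold in any dimension and yield confidence intervals that cannot be shortened. We also sharpen the earlier system-dependent exponents for every system, and show that Erlang bounds survive without detailed balance at the cost of a factor $\mathrm e$.

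## 1 Introduction

The time a random searcher needs to reach a target sets the pace of chemical reactions, conformational changes and many processes in the cell [1, 2]. In experiments and simulations its mean $\langle\tau\rangle$ is estimated by the *empirical first-passage time* $\overline\tau_n=n^{-1}\sum_{i=1}^n\tau_i$. Each event may be expensive to record, so $n$ is often too small for a Gaussian approximation.

Bebon and Godec [3, 4] addressed this problem for reversible Markov dynamics started from pseudo-equilibrium. They proved concentration inequalities for $\overline\tau_n$ at every $n$ and turned them into confidence intervals. Related inequalities have since been obtained for first-passage times of counting observables [5] and for time-integrated observables [6]. We know of no later sharpening of the bounds in [3, 4].

Those bounds are conservative for two reasons. The cumulant generating function is replaced by a majorant, which loses in the exponent. Chernoff's inequality then loses a prefactor, which matters most for small samples. We remove both losses by maximizing the deviation probability itself over all reversible dynamics.

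Several ingredients are classical. Stationary hitting times of reversible processes are mixtures of exponentials [7, 8], and the transforms of such mixtures have interlacing zeros and poles [9–11]. Exponential life tests under monotone failure rates were studied by Barlow and Proschan [12]. Closest in method are the extremal inequalities for sums of gamma variables with *deterministic* weights [13–15]. From these we borrow the idea that differentiating in a scale parameter adds an exponential summand, after which unimodality can be used. Our sums have *random* weights and need not be unimodal. The new step is an explicit formula for the second variation in the interlacing coordinates.

Section 2 recalls the spectral description of first passage. Section 3 presents the deviation bounds and the resulting confidence intervals. Section 4 drops detailed balance, and Sec. 5 discusses what remains open. The proofs are in the Appendices.

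## 2 First-passage fundamentals

### 2.1 Spectral decomposition

Let $\tau$ be the first time a Markov process reaches a target set $a$.

> **Assumptions about the dynamics.** Except in Sec. 4, the process is reversible with respect to a probability distribution $p_{\rm eq}$. It starts from the pseudo-equilibrium $\tilde p_{\rm eq}$, which is $p_{\rm eq}$ conditioned to lie outside the target. The generator $\hat L_a$ of the process killed at the target is self-adjoint on $L^2(\tilde p_{\rm eq})$, and the spectrum of $-\hat L_a$ has infimum $\mu_1>0$.

This covers the jump processes and effectively one-dimensional diffusions of [3, 4]. It also covers reversible diffusions in any dimension with extended targets, and the spectrum need not be discrete.

By the spectral theorem,

$$
\mathbb P(\tau>t)=(1,\mathrm e^{t\hat L_a}1)_{L^2(\tilde p_{\rm eq})}=\int_{[\mu_1,\infty)}\mathrm e^{-\mu t}\,w(d\mu)
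$$

for a probability measure $w$. Equivalently,

$$
\mu_1\tau\overset{d}{=}\Theta E,\qquad 0<\Theta\le1, \tag{1}
$$

where $E$ is a unit exponential variable independent of $\Theta$. Only (1) is used in Sec. 3. In particular, $\mu_1$ may be replaced throughout by any positive lower bound on it.

### 2.2 Example: a network with one slow and one fast state

Take two states, each connected only to the target, which they reach at rates $1$ and $1/\varepsilon$. Such a network obeys detailed balance, and the return rates can be chosen to give any pseudo-equilibrium weights. Fix $m\in(0,1]$ and, for $\varepsilon<m$, choose the weights so that $\langle\tau\rangle=m$.

As $\varepsilon\to0$, the law of $\tau$ tends to the *zero-inflated exponential*, which is a unit exponential with probability $m$ and zero otherwise. A sum of $n$ independent copies has the law of $\Gamma_K$. Here $\Gamma_k$ is a sum of $k$ unit exponentials, $\Gamma_0=0$, and $K$ is an independent binomial variable with parameters $(n,m)$. We write

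$$
\mathcal B_n^\pm(u;m)\equiv\mathbb P\big(\pm[\Gamma_K/n-m]\ge u\big),\qquad
\mathcal E_n^\pm(u)\equiv\mathcal B_n^\pm(u;1).
$$

The case $m=1$ is a plain two-state process. All these functions are finite sums. With $\overline F_k(x)=\mathrm e^{-x}\sum_{l<k}x^l/l!$,

$$
\begin{aligned}
\mathcal B_n^+(u;m)&=\sum_{k=1}^n\binom nk m^k(1-m)^{n-k}\,\overline F_k\big(n(m+u)\big),\\
\mathcal B_n^-(u;m)&=1-\sum_{k=1}^n\binom nk m^k(1-m)^{n-k}\,\overline F_k\big(n(m-u)\big)\qquad(u\le m),
\end{aligned} \tag{2}
$$

and $\mathcal B_n^-=0$ for $u>m$.

## 3 Inference of the mean first-passage time

For $n$ independent realizations, define the deviation probabilities

$$
P_n^\pm(u)\equiv\mathbb P\big(\pm\mu_1[\overline\tau_n-\langle\tau\rangle]\ge u\big).
$$

With $\mathcal C=\mu_1^2\langle\tau^2\rangle\le2$, the main result of [3, 4] is

$$
P_n^\pm(u)\le\mathcal U_n^\pm(u;\mathcal C)=\exp\Big(-n\sup_{0\le s<1}[su-\phi_\pm(s)]\Big), \tag{3}
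$$

where $\phi_+(s)=\mathcal Cs^2/[2(1-s)]$ and $\phi_-(s)=\mathcal Cs^2/[2(1-s^2)]$. Its model-free version takes $\mathcal C=2$.

### 3.1 Exact bounds on the probability of deviations

**Theorem 1 (model-free bounds).** *For every $n\ge1$,*

$$
\begin{aligned}
&\text{(a)}\quad P_n^+(u)\le\mathcal E_n^+(u)&&\text{for }u\ge0,\\
&\text{(b)}\quad P_n^-(u)\le\mathcal E_n^-(u)&&\text{for }u\ge1/n,\\
&\text{(c)}\quad P_n^-(u)\le\max_{u\le m\le1}\mathcal B_n^-(u;m)&&\text{for }0<u<1/n.
\end{aligned}
$$

*Each right-hand side is the supremum of the left-hand side over all admissible dynamics. The bound in (c) is strictly larger than $\mathcal E_n^-(u)$, so the threshold in (b) cannot be lowered.*

The gain over (3) is already large for tiny samples. For $n=2$ and $u=1$, the earlier model-free bound on an overshoot is $\mathrm e^{-(6-4\sqrt2)}\approx0.71$. The true worst case is $5\mathrm e^{-4}\approx0.092$.

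When several time-scales contribute, $\mu_1\langle\tau\rangle$ is smaller than $1$. This information can also be used without loss.

**Theorem 2 (system-dependent bounds).** *Suppose $\mu_1\langle\tau\rangle\le m\le1$. For every $n\ge1$ and $u\ge1/n$,*

$$
P_n^\pm(u)\le\mathcal B_n^\pm(u;m).
$$

*The networks of Sec. 2.2 approach equality as $\varepsilon\to0$, except at the single point $u=m$ of the left tail.*

> **The method in brief.** The moment generating function of a finite mixture of exponentials is fixed by its interlacing poles and zeros. We maximize the deviation probability over their positions. The probability is a contour integral, and integration by parts along the contour determines its Hessian at any critical point. The Hessian has the wrong sign unless almost all poles and zeros have cancelled. What remains is the exponential or the zero-inflated exponential. Appendix A gives the complete argument.

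### 3.2 Bounds that use the second moment

Theorem 2 uses the first moment, whereas (3) uses the second. The next result improves (3) with exactly the same information. Let $\varphi(s)=-s-\ln(1-s)$ and

$$
I_+(u;v)=\sup_{0\le s<1}\big[su-\varphi(s)+\varphi(s\sqrt{1-v})\big],\qquad
I_-(u;v)=\varphi(u/\sqrt v),
$$

with $I_-=\infty$ for $u\ge\sqrt v$.

**Proposition 3.** *If $\mu_1^2\operatorname{Var}\tau\le v\le1$, then $P_n^\pm(u)\le\mathrm e^{-nI_\pm(u;v)}$. These exponents are optimal among mixtures of exponentials with scales at most $1$ and variance at most $v$. The choice $v=\mathcal C-\mathcal C^2/4$ is always allowed, and for every $u>0$ it gives*

$$
\mathrm e^{-nI_\pm(u;v)}<\mathcal U_n^\pm(u;\mathcal C).
$$

### 3.3 Uncertainty quantification

Let $q_n(\alpha)$ be the $\alpha$-quantile of $\Gamma_n/n$, that is, of $\chi^2_{2n}/(2n)$.

**Corollary 4.** *Let $n\ge2$ and $0<\alpha_\pm\le1/4$. With probability at least $1-\alpha_--\alpha_+$,*

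$$
q_n(\alpha_-)-1<\mu_1(\overline\tau_n-\langle\tau\rangle)<q_n(1-\alpha_+)-1. \tag{4}
$$

*A two-state process attains this coverage exactly, so neither endpoint can be moved inward.*

*Proof.* The survival function $\overline F_n$ is log-concave, so Jensen's inequality gives $\ln\overline F_n(n)\ge\langle\ln\overline F_n(\Gamma_n)\rangle=-1$. Hence $q_n(1-\alpha_+)\ge1$. Appendix A.4 shows that $\mathcal E_n^-(1/n)\ge(1-1/n)^n\ge1/4$, so $q_n(\alpha_-)\le1-1/n$. Now apply Theorem 1(a, b). ∎

The chi-square error bars of single-exponential kinetics are therefore valid for all admissible dynamics, provided they are drawn in units of $1/\mu_1$.

Suppose we require $\mu_1|\overline\tau_n-\langle\tau\rangle|<u$ with confidence $1-\alpha$. As $u\to0$, the central limit theorem for $\Gamma_n$ shows that the minimal model-free sample size behaves as $z_{1-\alpha/2}^2/u^2$, where $z_{1-\alpha/2}$ is the Gaussian quantile. The model-free form of (3) asks for $4\ln(2/\alpha)/u^2$. At $90\%$ confidence these are about $2.7/u^2$ and $12.0/u^2$, a saving by a factor of $4.4$.

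## 4 Going beyond detailed balance

The extension to driven dynamics is left open in [4]. There, $1/\mu_1$ is no longer a suitable unit. For example, a unidirectional ring of $N$ states with unit rates has $\mu_1=1$, but its stationary first-passage time fluctuates on the scale $N$. We use instead the largest mean first-passage time over all starting points,

$$
T\equiv\sup_{x_0}\langle\tau\rangle_{x_0},
$$

a quantity of the kind that also enters the right-tail bound of [5].

**Theorem 5.** *For any time-homogeneous Markov process with $0<T<\infty$, any initial distribution and any $n\ge1$,*

$$
\mathbb P\big(\pm[\overline\tau_n-\langle\tau\rangle]\ge uT\big)\le\mathrm e\,\mathcal E_n^\pm(u),
$$

*where $u>0$ for the right tail and $0<u<1$ for the left tail. The constant $\mathrm e$ cannot be lowered uniformly in $n$.*

This extension uses standard tools. The proof in Appendix C combines a mean-residual-life comparison from reliability theory [16] with the log-concave tail argument found in the work of Pinelis and Bentkus [17, 18].

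## 5 Discussion

Theorem 1 settles the model-free problem of [3, 4] for both tails and all sample sizes. Theorem 2 does the same under a bound on $\mu_1\langle\tau\rangle$, for errors of at least $1/n$. For such errors the worst case has a simple meaning: each search either ends at once or proceeds at the slowest rate.

As in [3, 4], an error bar in physical units needs an upper bound on $1/\mu_1$. Some such input is unavoidable, since a very slow mode of tiny weight can shift the mean without appearing in the sample.

Two problems remain open. For prescribed variance we have found the optimal exponents, but not the exact worst case at finite $n$. For driven dynamics, the worst case at $n\ge2$ is determined only up to the factor $\mathrm e$.

## Appendix A: Proof of Theorems 1 and 2

Set $\mu_1=1$ and write

$$
S=\sum_{i=1}^n\tau_i,\qquad \kappa=\langle\tau\rangle,\qquad y=\pm nu,\qquad \sigma=\operatorname{sgn}y,\qquad x=n\kappa+y .
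$$

For Theorem 1 take $m=1$. For the left tail we may assume $u<m$, since otherwise $P_n^-(u)=0$.

By (1), $S$ has no atoms. Its deviation probabilities are therefore continuous in $y$. They are also the limits of those obtained by replacing $\Theta$ with $\lfloor k\Theta\rfloor/k$, which does not increase the mean. It thus suffices to treat finite mixtures, with an atom at zero allowed, and $y\notin\{0,-1\}$.

### A.1 Interlacing coordinates

Let $M(z)=\langle\mathrm e^{z\tau}\rangle$ for a finite mixture with weights $w_k>0$ on scales $\vartheta_1>\dots>\vartheta_\nu>0$, the remaining mass sitting at zero. The function

$$
M(1/s)=1+\sum_k\frac{w_k\vartheta_k}{s-\vartheta_k}
$$

decreases between its poles and is nonnegative at $s=0$. It therefore has one zero between any two neighbouring poles and one in $[0,\vartheta_\nu)$. Hence

$$
M(z)=\prod_{j=1}^{2\nu}(1-\theta_jz)^{-\epsilon_j},\qquad \epsilon_j=(-1)^{j-1},\qquad 1\ge\theta_1\ge\dots\ge\theta_{2\nu}\ge0. \tag{A1}
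$$

Conversely, every such vector $\theta$ defines a probability law that depends weakly continuously on $\theta$. Indeed, each factor $(1-\theta_{2k}z)/(1-\theta_{2k-1}z)$ generates a scaled zero-inflated exponential. The vector $(1,1-m,0,\dots,0)$ gives the limiting law of Sec. 2.2.

With $J=\bigcup_k[\theta_{2k},\theta_{2k-1}]$,

$$
\ln M(z)=\int_J\frac{z\,d\theta}{1-\theta z},\qquad
\kappa=\sum_j\epsilon_j\theta_j=|J|,\qquad
\operatorname{Var}\tau=\int_J2\theta\,d\theta. \tag{A2}
$$

### A.2 A maximizer

Fix $\nu$ and $y$. The function $F(\theta)=\mathbb P(\sigma[S-n\kappa]\ge|y|)$ is upper semicontinuous, because the event is closed. It therefore attains its maximum on the compact set of vectors (A1) with $\kappa\le m$. This maximum is positive.

Take a maximizer. Cancel equal neighbours in pairs and delete zeros, which leaves $M$ unchanged. We obtain

$$
1\ge\theta_1>\dots>\theta_N>0,\qquad N\ge1.
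$$

Positivity of the maximum gives $x\ge0$. Suppose $x=0$, so that $y<0$ and $\kappa=u$. Since $J\subset[0,1]$ has length $u$,

$$
\mathbb P(\tau=0)=\exp\Big(-\int_J\frac{d\theta}\theta\Big)\le1-u .
$$

Thus $F\le(1-u)^n=\mathcal B_n^-(u;u)$. For $-1<y<0$ this is within the bound of Theorem 1(c). For $y<-1$, formula (2) gives

$$
\partial_w\mathcal B_n^-(u;w)\big|_{w=u+}=n(1-u)^{n-1}(nu-1)>0,
$$

so $x=0$ is not optimal.

From now on $x>0$. The maximizer is then a constrained local maximum of $\sigma G$, where $G=\mathbb P(S>x)$.

### A.3 First and second variation

Let $\Phi(z)=M(z)^n\mathrm e^{-zx}$ and define

$$
[f]\equiv\frac1{2\pi i}\oint f(z)\,\Phi(z)\,dz .
$$

The contour runs clockwise in $\operatorname{Re}z>0$ and encloses all points $1/\theta_j$.

Put $g_j=1/(1-\theta_jz)$. Partial fractions show that $p\equiv[1]>0$ is the density of $S$ at $x$, and that $G=[1/z]$. Inserting a factor $g_j$ adds an independent summand $\theta_jE$ to $S$. Inserting $-z$ differentiates in $x$. In particular $Q_j\equiv[g_j]>0$. We also write $D_j\equiv[zg_j^2]$.

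We use the identities

$$
\theta_jzg_j=g_j-1,\qquad g_jg_k=g_j+\theta_kzg_jg_k,\qquad zg_jg_k=\frac{g_j-g_k}{\theta_j-\theta_k}\quad(j\ne k).
$$

At fixed $y$ we have $\partial_{\theta_j}\ln\Phi=n\epsilon_jz(g_j-1)$, and so

$$
\partial_jG=n\epsilon_j([g_j]-p). \tag{A3}
$$

The formulas for $G$ and $\partial_jG$ require only that the poles of $M$ be enclosed. They therefore also hold when $N=1$ and a small coordinate $\theta_2\ge0$ is switched on.

Call $j$ *free* if $\theta_j<1$. If no index is free, then $N=1$ and $\theta_1=1$, which is the unit exponential. Otherwise, (A3) gives three first-order conditions.

- Moving free coordinates at fixed $\kappa$ shows that $Q_j$ takes a common value $\lambda>0$ for all free $j$.
- Lowering $\kappa$ is always allowed, so $\sigma(\lambda-p)\ge0$. Equality holds if $\kappa<m$.
- Put $\eta\equiv n(Q_1-\lambda)$, which vanishes if $\theta_1<1$. If $\theta_1=1$, lowering $\theta_1$ at fixed $\kappa$ gives $\sigma\eta\ge0$.

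Integration by parts on the closed contour yields

$$
\Big[f'+f\Big(n\sum_k\epsilon_k\theta_kg_k-x\Big)\Big]=0 .
$$

The choices $f=1$ and $f=z$ give

$$
n\kappa\lambda+\eta=xp,\qquad p+n\sum_k\epsilon_k(Q_k-p)=x[z]. \tag{A4}
$$

Next take $f=g_j$ with $j$ free, so that $f'=\theta_jg_j^2$. We have $[g_jg_k]=\lambda+\theta_k[zg_jg_k]$. The last bracket equals $D_j$ for $k=j$ and vanishes for every other free $k$. It equals $\eta/[n(1-\theta_j)]$ if $k=1$ is not free. Therefore

$$
(1+n\epsilon_j)\theta_j^2D_j=R(\theta_j),\qquad R(\theta)\equiv(y-\theta)\lambda-\frac{\eta}{1-\theta}. \tag{A5}
$$

Differentiating (A3) once more gives

$$
\partial_k\partial_jG=n\epsilon_j\delta_{jk}D_j+n^2\epsilon_j\epsilon_k[z(g_j-1)(g_k-1)].
$$

For free $j,k$, the identities above and (A5) turn this into

$$
\partial_j\partial_kG=\delta_{jk}h_j+n^2\epsilon_j\epsilon_k\Big\{[z]-(\lambda-p)\Big(\frac1{\theta_j}+\frac1{\theta_k}\Big)\Big\},
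\qquad h_j\equiv\frac{n\epsilon_jR(\theta_j)}{\theta_j^2}. \tag{A6}
$$

### A.4 Proof of Theorem 1

**Lemma A.** *If the maximizer has a free index and $\lambda=p$, then $-1<y<0$, $\theta_1=1$ and $N=2$.*

*Proof.* By (A4), $\eta=yp\ne0$. Hence $\theta_1=1$ and $N\ge2$. Also by (A4), $[z]=(1+y)p/x$. Equation (A6) becomes

$$
\partial_j\partial_kG=np\Big\{\frac{n(1+y)}x\,\epsilon_j\epsilon_k-\delta_{jk}\epsilon_j\chi(\theta_j)\Big\},\qquad
\chi(\theta)\equiv\frac{1+y}\theta+\frac y{1-\theta}. \tag{A7}
$$

The gradient in the free coordinates vanishes. For any displacement $d$ of these coordinates, at least one of $\pm d$ respects $\kappa\le m$. So $\sigma$ times the matrix (A7) must be negative semidefinite.

If $y>0$ or $y<-1$, the diagonal entry

$$
\partial_2^2G=np\{n(1+y)/x+\chi(\theta_2)\}
$$

has the sign of $y$. This is a contradiction.

If $-1<y<0$, then $\chi$ is strictly decreasing. Were $N\ge3$, the direction $d_2=d_3=1$ would give the second derivative $np\{\chi(\theta_2)-\chi(\theta_3)\}<0$. As $\sigma=-1$, this is again a contradiction. ∎

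Take $m=1$. A free index implies $\kappa<1$, and hence $\lambda=p$. For $y>0$ or $y<-1$, Lemma A shows that the maximizer is the unit exponential. For $-1<y<0$ it is a unit or zero-inflated exponential. This proves (a)–(c).

The bounds (a) and (b) are attained by a two-state process. The bound (c) is approached by the networks of Sec. 2.2, since $\mathcal B_n^-(u;m)$ is continuous in $m\in[u,1]$.

For the strict inequality in (c), consider the vector $(1,\theta_2)$. By (A3), $\partial_2G=-n\theta_2[zg_2]$. As $\theta_2\to0$, the bracket tends to minus the slope of the density of $\Gamma_n$ at $n+y$. This limit is positive, because $n+y$ exceeds the mode $n-1$. Hence $\mathcal B_n^-(u;m)>\mathcal E_n^-(u)$ for $m$ slightly below $1$. ∎

The maximization also shows that $(1-u)^n=\mathcal B_n^-(u;u)\le\mathcal E_n^-(u)$ for $1/n<u<1$. Letting $u\downarrow1/n$ gives the inequality used in Corollary 4.

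### A.5 Proof of Theorem 2

Let $y\ge1$ or $y<-1$. If no index is free, then $m=1$ and we are done. Otherwise Lemma A gives

$$
\sigma(\lambda-p)>0,\qquad\kappa=m. \tag{A8}
$$

It remains to show that $\theta_1=1$ and $N=2$.

**Step 1: $N\le4$, and $N\le2$ if $\theta_1<1$.** On displacements of the free coordinates with $\sum_j\epsilon_jd_j=0$, the quadratic form (A6) reduces to $\sum_jh_jd_j^2$. Hence at most one free index has $\sigma h_j>0$.

Since $|y|\ge1$, the function

$$
\sigma(1-\theta)R(\theta)=(|y|-\sigma\theta)(1-\theta)\lambda-|\eta|
$$

is strictly decreasing on $(0,1)$. For even $j<N$ we therefore have $\sigma R(\theta_j)<0$ or $\sigma R(\theta_{j+1})>0$. That is, $\sigma h_j>0$ or $\sigma h_{j+1}>0$.

If $N\ge5$, the pairs $(2,3)$ and $(4,5)$ supply two such indices, which is impossible. If $\theta_1<1$, then $\eta=0$ and $\sigma h_1>0$, so $N\ge3$ is already impossible.

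**Step 2: the case $N=1$, $\theta_1<1$.** Increase $\theta_1$ and a new coordinate $\theta_2=0$ at the same speed, which preserves $\kappa$. By (A3) and (A4), $G$ changes at the rate $n(\lambda-p)=yp/\theta_1$. This increases $\sigma G$, a contradiction.

**Step 3: a log-concave density.** Two cases remain to be excluded:

- (i) $\theta_1=1$ and $N\in\{3,4\}$. Set $(b,c)=(2,3)$.
- (ii) $\theta_1<1$ and $N=2$. Set $(b,c)=(1,2)$.

Let $\rho$ be the density of $S+\theta_bE'+\theta_cE''$, where $E'$ and $E''$ are independent unit exponentials. In the two cases its generating function is, respectively,

$$
\frac{(1-\theta_2z)^{n-1}}{(1-z)^n}\cdot\frac{(1-\theta_4z)^n}{(1-\theta_3z)^{n+1}}
\qquad\text{and}\qquad
\frac{(1-\theta_2z)^{n-1}}{(1-\theta_1z)^n}\cdot\frac1{1-\theta_1z},
$$

with $\theta_4=0$ if $N=3$.

Each factor has the form $(1-\vartheta'z)^k/(1-\vartheta z)^{k+1}$ with $0\le\vartheta'<\vartheta$. For $\vartheta'=0$ it generates a log-concave gamma density. For $\vartheta'>0$ the binomial theorem gives a density proportional to

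$$
\mathrm e^{-t/\vartheta}L_k\big(-t(1/\vartheta'-1/\vartheta)\big),\qquad t>0,
$$

where $L_k$ is the Laguerre polynomial. All zeros of $L_k$ are positive, so this density is also log-concave. Convolution preserves log-concavity, and hence $\rho$ is log-concave.

Both $b$ and $c$ are free, so

$$
\rho'(x)=-[zg_bg_c]=0,\qquad\rho(x)=[g_bg_c]=\lambda .
$$

Thus $x$ is a global maximum of $\rho$.

**Step 4: the left tail.** Writing $1=g_bg_c(1-\theta_bz)(1-\theta_cz)$ gives

$$
p=\rho(x)+(\theta_b+\theta_c)\rho'(x)+\theta_b\theta_c\rho''(x)\le\lambda .
$$

For $\sigma=-1$ this contradicts (A8).

**Step 5: the right tail.** The density $\rho$ is maximal at $x$ and vanishes on the negative axis. Therefore

$$
\theta_1[zg_1g_bg_c]=\langle\rho(x-\theta_1E)\rangle-\rho(x)<0. \tag{A9}
$$

On the other hand, $[zg_1g_bg_c]=([g_1g_b]-[g_1g_c])/(\theta_b-\theta_c)$, and these brackets were evaluated before (A5).

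In case (i) the result is

$$
\frac{\eta}{n(1-\theta_2)(1-\theta_3)}\ge0 .
$$

In case (ii) it is $\theta_1D_1/(\theta_1-\theta_2)$. This is positive, because (A5) gives $(n+1)\theta_1^2D_1=(y-\theta_1)\lambda>0$. Both cases contradict (A9).

The maximizer is therefore $(1,1-m)$, which proves the bound. The networks of Sec. 2.2 converge weakly to this law, and $\Gamma_K$ has no atom other than zero. This gives the stated sharpness. ∎

## Appendix B: Proof of Proposition 3

Set $\mu_1=1$. By the approximation in Appendix A and dominated convergence, it suffices to treat finite mixtures. By (A2),

$$
\psi(s)\equiv\ln\langle\mathrm e^{s(\tau-\kappa)}\rangle=\int_J\frac{s^2}{2(1-s\theta)}\,2\theta\,d\theta,\qquad\int_J2\theta\,d\theta\le v .
$$

The function $s^2/[2(1-s\theta)]$ is positive. It increases in $\theta$ for $0<s<1$ and decreases in $\theta$ for $s<0$. The integral is therefore largest for $J=[\sqrt{1-v},1]$ in the first case and for $J=[0,\sqrt v]$ in the second. Hence

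$$
\begin{aligned}
\psi(s)&\le\varphi(s)-\varphi(s\sqrt{1-v})\le\frac{vs^2}{2(1-s)}&&(0\le s<1),\\
\psi(-s)&\le\varphi(-s\sqrt v)\le\frac{vs^2}2&&(s\ge0).
\end{aligned} \tag{B1}
$$

Chernoff's inequality with the middle expressions gives the exponents $I_\pm$. The two extremal sets $J$ correspond to a zero-inflated exponential and to an exponential, each of variance $v$. They attain the middle expressions, so the exponents are optimal by Cramér's theorem.

Finally, $\kappa=\langle\Theta\rangle\ge\langle\Theta^2\rangle=\mathcal C/2$. Therefore

$$
\operatorname{Var}\tau=\mathcal C-\kappa^2\le\mathcal C-\mathcal C^2/4\le1 .
$$

For $v=\mathcal C-\mathcal C^2/4<\mathcal C$, the right-hand sides of (B1) are strictly below $\phi_\pm(s)$ on $(0,1)$. For $u>0$ the suprema in (3) are attained in that interval, so the improvement is strict. ∎

## Appendix C: Proof of Theorem 5

Set $T=1$, $\kappa=\langle\tau\rangle\le1$ and $\pi(s)=\langle(\tau-s)_+\rangle$. The Markov property at time $s\ge0$ gives $\pi(s)\le\mathbb P(\tau>s)$. Since $\pi'(s)=-\mathbb P(\tau>s)$ almost everywhere, it follows that $\pi(s)\le\kappa\mathrm e^{-s}$.

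For $s\ge-\kappa$ we obtain

$$
\langle(\tau-\kappa-s)_+\rangle\le\kappa\mathrm e^{-\kappa-s}\le\mathrm e^{-1-s}=\langle(E-1-s)_+\rangle .
$$

For $s<-\kappa$ the left side equals $-s$, which is at most $\langle(E-1-s)_+\rangle$ by Jensen's inequality. The means agree, so $\tau-\kappa$ is dominated by $E-1$ in convex order. This order is preserved by independent sums and by a change of sign [16]. Hence $X=\pm(S-n\kappa)$ is dominated by $Z=\pm(\Gamma_n-n)$.

The function $H(s)=\mathbb P(Z\ge s)$ is log-concave. With $y=nu$ and $r=-(\ln H)'(y)>0$, it satisfies $H(s)\le H(y)\mathrm e^{-r(s-y)}$. Taking $s_0=y-1/r$,

$$
\mathbb P(X\ge y)\le r\langle(X-s_0)_+\rangle\le r\int_{s_0}^\infty H(s)\,ds\le\mathrm e\,H(y).
$$

This is the claimed bound.

For sharpness, take $n=1$ and a directed chain of $2k$ states, started in the first.

- Each of the first $k$ states jumps to the next state at rate $k/\ell$ and to the target at rate $1$.
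- The last $k$ states are traversed at rate $k$ and lead to the target.

Backward induction gives mean first-passage time $1$ from each of the first $k$ states, so $T=\langle\tau\rangle=1$.

As $k\to\infty$, $\tau$ converges in law to the variable that equals $E$ if $E<\ell$ and $\ell+1$ otherwise. For $u<\ell<u+1$, it follows that $\mathbb P(\tau\ge1+u)\to\mathrm e^{-\ell}$. Letting $\ell\downarrow u$ gives $\mathrm e^{-u}=\mathrm e\,\mathcal E_1^+(u)$. ∎
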